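\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{array}

\usepackage{theorem}
\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}
\title{Co-primeness of the discrete Toda equation on the level sets of its conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanki, Mada and Tokihiro proved the co-prime property of the discrete Toda equation for independent initial variables. We determine exactly when it survives after the conserved quantities are fixed.
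For the molecule and the periodic boundary, for every size $N\ge 2$ and over every field, each tau function is a prime or a unit on every level set with $\prod I_n\neq\prod V_n$. The co-prime property holds there if and only if the motion is not periodic in time.
For the periodic boundary we show that the exceptional level sets are rare: once $\prod I_n$ and $\prod V_n$ are fixed, there are finitely many for each period, and finitely many in total over a given number field.
We also list all the pairs of variables that are not co-prime, and prove that singularities of every codimension are confined within a number of steps depending only on $N$.

\texttt{MSC2010: 37K10, 14H70, 11G50}

\texttt{Keywords: discrete Toda equation, co-primeness, singularity confinement, compactified Jacobian}
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec1}
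The integrability of a difference equation is usually judged by a test, and the best known one is singularity confinement \cite{SC}. This test is hard to carry out for a system with many degrees of freedom, because all the patterns of singularities have to be listed.
Kanki, Mada, Mase and Tokihiro \cite{KMMT} proposed an algebraic substitute, the co-prime property: iterates that are far apart should have no common factor as rational functions of the initial data.
Kanki, Mada and Tokihiro \cite{KMT} established it for the discrete Toda equation with semi-infinite, molecule and periodic boundaries.
Their main theorem concerns the periodic system of size $N\ge 6$ in characteristic zero, and states that two dependent variables are co-prime if they are at least three sites or two time steps apart. It is deduced from the irreducibility of the tau functions.

The property has since been proved for Toda type equations on two- and higher-dimensional lattices \cite{KKMT,KKMOT}, and for equations whose iterates are reducible \cite{KMaT}.
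Mase \cite{Mase} showed, for a general class of lattice equations, that the Laurent property, irreducibility and co-primeness together do not depend on the domain.
Inoue, Lam and Pylyavskyy \cite{ILP} realized the geometric $R$-matrix, which gives the periodic time evolution, by cluster mutations.
In all of these works the initial data are independent variables. An orbit, however, stays in one level set of the conserved quantities, and specialization does not in general preserve irreducibility or co-primeness, as is pointed out at the end of \cite{KMT}.

The purpose of this paper is to decide on which level sets the co-prime property holds. There is no restriction on the size $N\ge2$, on the characteristic, or on the singularities of the spectral curve. The results are as follows.
\begin{itemize}
\item The property holds on a level set if and only if the motion on it is not periodic in time (theorems \ref{thmmolecule} and \ref{thmperiodic}).
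\item For the periodic boundary, with $\prod I_n$ and $\prod V_n$ fixed, the exceptional level sets are finite in number for each period, and have bounded height (theorem \ref{thmresonant}). Hence the property holds on every irreducible family of level sets with at least three parameters, and the number three is optimal (corollary \ref{corfamily}).
\item The main theorem of \cite{KMT} extends to all $N\ge2$ and all fields, as a necessary and sufficient condition (theorem \ref{thmIV} and corollary \ref{corgeneric}).
\item All singularities of the periodic system with $\prod I_n\ne\prod V_n$ are confined in a bounded number of steps (theorem \ref{thmconfine}).
\end{itemize}
We use the classical linearization on the Jacobian of the spectral curve, due to van Moerbeke and Mumford \cite{vMM}; see \cite{KT,Yal} for discrete time. We need it for singular curves and over arbitrary rings, so we prove it in that form by means of the spectral correspondence of \cite{BNR}. Singular level sets of the related Mumford system are studied in \cite{IVY,Fit}.

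The equation to be studied is
\begin{equation}\label{toda}
I_n^{t+1}=I_n^t+V_n^t-V_{n-1}^{t+1},\qquad V_n^{t+1}=\frac{I_{n+1}^tV_n^t}{I_n^{t+1}} .
\end{equation}
The semi-infinite boundary is $V_0^t=0$. The molecule boundary is $V_0^t=V_N^t=0$, with variables $I_1^t,\dots,I_N^t$ and $V_1^t,\dots,V_{N-1}^t$ (this $N$ is the $N+1$ of \cite{KMT}). For the periodic boundary, $n$ is taken modulo $N$. The substitution
\begin{equation}\label{tauIV}
I_n^t=\frac{\tau_{n-1}^t\tau_n^{t+1}}{\tau_n^t\tau_{n-1}^{t+1}},\qquad
V_n^t=\frac{\tau_{n+1}^t\tau_{n-1}^{t+1}}{\tau_n^t\tau_n^{t+1}}
\end{equation}
leads to the bilinear form
\begin{equation}\label{bilinear}
\tau_n^{t+1}\tau_n^{t-1}=\tau_{n-1}^{t+1}\tau_{n+1}^{t-1}+(\tau_n^t)^2 .
\end{equation}
We drop the superscript $t=0$ from $I$ and $V$, and put
\[
a_n=I_nV_n,\qquad b_n=I_{n+1}+V_n,\qquad P=\prod_{n=1}^N I_n,\qquad Q=\prod_{n=1}^N V_n .
\]
With the normalization $\tau_0^0=\tau_1^0=\tau_0^1=1$, all $\tau_n^0$ and $\tau_n^1$ are Laurent monomials:
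\begin{equation}\label{initial}
\tau_{n+1}^0\tau_{n-1}^0=a_n(\tau_n^0)^2,\qquad \tau_n^1/\tau_n^0=I_n\,\tau_{n-1}^1/\tau_{n-1}^0 .
\end{equation}
The conserved quantities come from the linear problem
\begin{equation}\label{rec}
\psi_{n+1}=(z+b_n)\psi_n-a_n\psi_{n-1} .
\end{equation}
Its monodromy matrix $M(z)=M_N\cdots M_1$, where $M_n=\left(\begin{smallmatrix}z+b_n&-a_n\\1&0\end{smallmatrix}\right)$, has determinant $PQ$. At $z=0$, equation \eqref{rec} is solved by $\psi_n=I_n\psi_{n-1}$, so $M(0)$ has the eigenvalues $P$ and $Q$. Therefore
\[
\Delta(z):=\operatorname{tr}M(z)=z^N+h_1z^{N-1}+\cdots+h_{N-1}z+P+Q .
\]
The quantities $P,Q,h_1,\dots,h_{N-1}$ are conserved. These formulas include the molecule boundary as the case $V_N=0$, $Q=0$. We use the same letters for the conserved quantities and for their values.

\begin{Definition}\label{deflevel}
Let $A$ be an integral domain. A `level' over $A$ is a tuple $h=(P,Q,h_1,\dots,h_{N-1})\in A^{N+1}$ such that $PQ(P-Q)$ is a unit (periodic boundary), or $P$ is a unit and $Q=0$ (molecule boundary). We denote by $R_h$ the ring of Laurent polynomials over $A$ in the initial variables, divided by the relations which state that the conserved quantities take the values $h$.
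\end{Definition}
If $A$ is a field, $R_h$ is the coordinate ring of a single level set. If $A$ is the coordinate ring of a variety of levels, $R_h$ describes the union of the corresponding level sets. Taking the entries of $h$ to be indeterminates, we return to independent initial variables.

We shall see that $R_h$ is an integral domain containing all the $\tau_n^t$. It need not be factorial, so we work with prime elements, i.e., elements that generate nonzero prime ideals. A prime element is irreducible, and a factorization into prime elements is unique whenever it exists.

\begin{Definition}\label{defcoprime}
A level $h$ has the `co-prime property' if the $\tau_n^t$ with $t\ge2$ are prime elements of $R_h$ and generate pairwise distinct ideals. Here $1\le n\le N$ for the periodic boundary, and $1\le n\le N-1$ for the molecule boundary.
A level is `resonant' if there is a $T\ge1$ such that $I_n^T=I_n$ and $V_n^T=V_n$ for all $n$, in the fraction field of $R_h$.
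\end{Definition}

\begin{Lemma}\label{lemflat}
Suppose that, for every level over an algebraically closed field, $R_h$ is a domain of dimension $N-1$ in which $\tau_n^t\ne0$. Let $h$ be a level over an integral domain $A$, let $K$ be the algebraic closure of its fraction field, and let $\bar R_h=R_h\otimes_AK$. Then $R_h\subset\bar R_h$ and $\tau_n^tR_h=R_h\cap\tau_n^t\bar R_h$.
\end{Lemma}
\textbf{Proof}\;\;
The $A$-algebra $R_h$ has $2N$ generators and $N+1$ relations. (For the molecule, one generator is the inverse of $V_1\cdots V_{N-1}$.) The algebra $R_h/(\tau_n^t)$ has one more relation. By assumption, their nonempty fibers have dimensions $N-1$ and $N-2$. An algebra with $r$ generators and $s$ relations whose nonempty fibers all have dimension $r-s$ is flat \cite[Tag 00SW]{Stacks}. Hence both algebras embed in their tensor products with $K$.
\qed
Thus $\tau_n^t$ is a prime or a unit in $R_h$ if it is so in $\bar R_h$, and two tau functions generate the same ideal in $R_h$ exactly when they do in $\bar R_h$. It is therefore enough to prove theorems \ref{thmmolecule} and \ref{thmperiodic} over an algebraically closed field $K$, checking the assumption of the lemma on the way.

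%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Co-prime property on the level sets}\label{sec2}
\subsection{Molecule and semi-infinite boundaries}
Let $\psi_n$ be the solution of \eqref{rec} with $\psi_{-1}=0$ and $\psi_0=1$, so that $\psi_N=\Delta$. Let $\ell$ be the linear functional on polynomials that vanishes on the multiples of $\Delta$ and satisfies $\ell(\psi_n)=\delta_{n0}$ for $0\le n<N$. Put $x=-z$. The moments $m_k=\ell(x^k)$ are polynomials in the initial variables with integer coefficients. By the classical theory of orthogonal polynomials and of the quotient-difference scheme \cite{Chihara,Henrici}, the solution of \eqref{bilinear} and \eqref{initial} with $\tau_0^t=1$ and $\tau_{N+1}^t=0$ is
\begin{equation}\label{hankel}
\tau_n^t=\det(m_{t+i+j})_{0\le i,j<n} .
\end{equation}

\begin{Theorem}\label{thmmolecule}
Let $h$ be a level of the molecule equation over an integral domain $A$. Then $R_h$ is an integral domain, and each $\tau_n^t$ $(1\le n\le N,\ t\ge0)$ is a prime or a unit. The following are equivalent:

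(a) $h$ has the co-prime property;

(b) $h$ is not resonant;

(c) $\Delta(z)$ divides no binomial $z^T-c$ $(T\ge1)$ over the fraction field of $A$.
\end{Theorem}
\textbf{Proof of theorem \ref{thmmolecule}}\;\;
Let $A=K$ be algebraically closed. Put $\cA=K[x]/(\Delta)$, in which $x$ is a unit, and let $W_n\subset\cA$ be the span of $1,x,\dots,x^{n-1}$. For $\ell$ in the dual space $\cA^*$ and $e\in\cA$, write $(e\ell)(f)=\ell(ef)$. Define
\[
F_n(\ell)=\det\big(\ell(x^{i+j})\big)_{0\le i,j<n},
\]
a homogeneous polynomial of degree $n$ on $\cA^*$.

\begin{Lemma}\label{lemhankel}
Let $1\le n\le N-1$. The polynomial $F_n$ is irreducible. If $e\in\cA^\times$ and $F_n(e\ell)$ is a constant multiple of $F_n(\ell)$, then $e\in K$.
\end{Lemma}
\textbf{Proof of lemma \ref{lemhankel}}\;\;
If $u\ne0$ is a polynomial and $d=\deg\gcd(u,\Delta)$, then $\dim uW_n=\min(n,N-d)$. The zero set of $F_n$ is the projection of the set of pairs $(\ell,[u])\in\cA^*\times\mathbb{P}(W_n)$ with $\ell(uW_n)=0$. The pairs with $d=0$ form a vector bundle over an open subset of $\mathbb{P}(W_n)$, which is irreducible of dimension $N-1$. The pairs with a given $d\ge1$ have dimension at most
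\[
(n-1-d)+N-\min(n,N-d)=\max(N-1-d,\,n-1)\le N-2 .
\]
Hence $F_n\neq0$, its zero set is irreducible, and a general zero has a unique $[u]$, which is prime to $\Delta$. At such a zero the Hankel matrix is symmetric of corank one. The differential of $F_n$ is then a nonzero multiple of $\ell'\mapsto\ell'(u^2)$, which does not vanish. Thus $F_n$ is irreducible.

If $F_n(\ell)\ne0$, there is a unique monic $u$ of degree $n$ with $\ell(uW_n)=0$, and
\begin{equation}\label{heine}
F_n\big((\xi-x)\ell\big)=F_n(\ell)\,u(\xi)\qquad(\xi\in K).
\end{equation}
The pairs $(\ell,u)$ of this kind with a given $d\ge1$ have dimension at most $\max(N-d,n)<N$. So some $u$ that is prime to $\Delta$ occurs. Fix it. The $\ell$ with $F_n(\ell)\ne0$ are dense in the annihilator of $uW_n$, and by \eqref{heine} each $e\ell$ has the same polynomial $u$ as $\ell$. Therefore $euW_n\subset uW_n$, that is, $eW_n\subset W_n$. In particular $e$ is represented by a polynomial of some degree $k<n$. If $k\ge1$, then $x^{n-k}e$ has degree $n<N$ and is not in $W_n$. Hence $k=0$.
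\qed

By \eqref{tauIV}, \eqref{initial} and \eqref{hankel} we have
\[
\Z[I^{\pm1},V^{\pm1}]=\Z[P,h_1,\dots,h_{N-1},m_1,\dots,m_{N-1}]\big[1/\tau_n^0,\,1/\tau_n^1;\ 1\le n\le N\big].
\]
The $2N-1$ generators in the first bracket on the right are algebraically independent, by comparison of transcendence degrees. So $\Spec R_h$ is the open subset of the hyperplane $\ell(1)=1$ in $\cA^*$ on which all $\tau_n^0$ and $\tau_n^1$ are nonzero, and $\tau_n^t=F_n(x^t\ell)$.

The polynomial $F_N$ is nonzero, as we see by taking for $\ell$ the coefficient of $x^{N-1}$. It satisfies $F_N(e\ell)=\Nm(e)F_N(\ell)$, where $\Nm(e)$ is the determinant of multiplication by $e$. Thus $R_h$ is a domain of dimension $N-1$, no $\tau_n^t$ is zero, and $\tau_N^t$ is a unit. For $n<N$, the polynomial $F_n(x^t\ell)$ does not divide $F_N$. Otherwise all $F_n(e\ell)$ with $e\in\cA^\times$ would divide $F_N$, and by lemma \ref{lemhankel} infinitely many of them are non-proportional.

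It follows that $\tau_n^t$ $(n<N)$ is a unit if $F_n(x^t\ell)$ is proportional to $F_n(\ell)$ or $F_n(x\ell)$, and is a prime otherwise. Two such primes generate the same ideal exactly when the homogeneous polynomials are proportional. By lemma \ref{lemhankel}, this means that they have the same $n$ and that $x^{t-s}\in K$ for their times $t,s$. Hence (a) is equivalent to (c). Finally, $T$ steps of the evolution send $\ell$ to $x^T\ell/\ell(x^T)$. This is the identity exactly when $x^T\in K$, so (b) is equivalent to (c).
\qed

Any finite set of tau functions of the semi-infinite equation agrees with that of a sufficiently long molecule. Applying theorem \ref{thmmolecule} to the level whose entries are indeterminates, we obtain their irreducibility and co-primeness over every field.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Periodic boundary}
As in \cite{KMT}, the time evolution is the solution of \eqref{toda} other than the permutation $I_n^{t+1}=V_n^t$, $V_n^{t+1}=I_{n+1}^t$. It is given by
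\begin{equation}\label{evolution}
I_n^{t+1}=V_n^t+\Big(1-\frac QP\Big)\frac{I_n^t}{\kappa_n^t}=I_n^t\,\frac{\kappa_{n+1}^t}{\kappa_n^t},\qquad
\kappa_n^t=\sum_{j=0}^{N-1}\prod_{i=1}^j\frac{V_{n-i}^t}{I_{n-i}^t} .
\end{equation}
The last expression for $I_n^{t+1}$ is free of subtractions, so the map can be iterated in $\mathbb{Q}(I,V)$. It preserves $P$ and $Q$.

We use the Darboux transformation of \eqref{rec}. If $\psi$ solves \eqref{rec} and $\psi_n'=\psi_{n+1}-I_{n+1}\psi_n$, then
\begin{equation}\label{darboux}
\psi_n'-V_n\psi_{n-1}'=z\psi_n .
\end{equation}
Consequently $\psi'$ solves \eqref{rec} with the coefficients $a_n'=I_{n+1}V_n$ and $b_n'=I_{n+1}+V_{n+1}$. By \eqref{toda}, these are the coefficients at the next time.

Let $R=\Z[I^{\pm1},V^{\pm1},(P-Q)^{-1}]$. Since $P-Q$ is a unit, Hensel's lemma gives an eigenvalue $w(z)=P+O(z)$ of $M(z)$ in $R[[z]]$, together with an eigenvector. Thus \eqref{rec} has a unique solution $\phi_n=\sum_j\phi_{n,j}z^j\in R[[z]]$ with $\phi_0=1$ and $\phi_{n+N}=w(z)\phi_n$. It satisfies $\phi_{n,0}=I_n\phi_{n-1,0}$.

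\begin{Proposition}\label{propdet}
The elements
\begin{equation}\label{casorati}
\tau_n^t=\tau_n^0\det(\phi_{n+i,j})_{0\le i,j<t}\in R
\end{equation}
satisfy \eqref{tauIV}, \eqref{bilinear}, and the boundary condition $\tau_{n+N}^t=P^t(\tau_{n+N}^0/\tau_n^0)\,\tau_n^t$ of \cite{KMT}.
\end{Proposition}
\textbf{Proof}\;\;
Put $\phi_n^0=\phi_n$ and $\phi_n^{t+1}=\phi_{n+1}^t-I_{n+1}^t\phi_n^t$. We show by induction that $\phi_n^t=c_n^tz^t+O(z^{t+1})$, with a sequence $c^t$ that is not identically zero. If this holds for $t$, then $c^t$ solves the linear problem of time $t$ at $z=0$, with multiplier $P$. As $P\ne Q$, we get $c_n^t=I_n^tc_{n-1}^t\neq0$. Hence $\phi_n^{t+1}=O(z^{t+1})$, and \eqref{darboux} gives
\begin{equation}\label{crec}
c_n^t=c_n^{t+1}-V_n^tc_{n-1}^{t+1}.
\end{equation}
So $c^{t+1}$ is not zero, which completes the induction.

Row operations now give $\tau_n^t=\tau_n^0c_n^0c_n^1\cdots c_n^{t-1}$, which proves the formula for $I_n^t$ in \eqref{tauIV}. From $I_n^{t+1}V_n^{t+1}=I_{n+1}^tV_n^t$ and \eqref{initial} we get $I_n^tV_n^t=\tau_{n+1}^t\tau_{n-1}^t/(\tau_n^t)^2$ by induction, which proves the formula for $V_n^t$. Equation \eqref{crec} then becomes \eqref{bilinear}. The boundary condition follows from $c_{n+N}^t=Pc_n^t$.
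\qed

Let $h$ be a level over $A$, and let $K$ be the algebraic closure of the fraction field of $A$. The spectral curve $C$ over $K$ is
\[
w^2-\Delta(z)w+PQ=0,
\]
completed to a double cover $\pi:C\to\mathbb{P}^1$ by the chart $\zeta=1/z$, $\eta=w/z^N$. We write $u\mapsto\bar u$ for its involution. The curve $C$ may be singular, but it is always integral: a root $w\in K[z]$ would divide $PQ$, and then $\Delta$ would be constant. It lies on a smooth surface, the total space of $\cO(N)$, and its arithmetic genus is $g=N-1$.

The cover is unramified at the points $p=(0,P)$ and $q=(0,Q)$, and at the points $\infty_+$ $(\eta=1)$ and $\infty_-$ $(\eta=0)$ over $\zeta=0$. The divisor of $w$ is $N\infty_--N\infty_+$. We define
\[
D_n^t=(n+t)\infty_+-n\infty_--tp,\qquad
\Gamma=\{(n,t)\in\Z^2\mid \cO_C(D_n^t)\cong\cO_C\}.
\]
The set $\Gamma$ is a group containing $(N,0)$.

\begin{Theorem}\label{thmperiodic}
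Let $N\ge2$, and let $h$ be a level of the periodic equation over an integral domain $A$. Then $R_h$ is an integral domain, and the following hold.

(A) The term $\tau_n^t$ is a unit of $R_h$ if $(n,t)\in\Gamma+(\Z\times\{0,1\})$, and is a prime otherwise.

(B) Two primes $\tau_n^t$ and $\tau_m^s$ generate the same ideal if and only if $(n-m,t-s)\in\Gamma$. If $|t-s|<N$, this happens only for $t=s$ and $n\equiv m \pmod N$.

(C) The level $h$ has the co-prime property if and only if it is not resonant. It is resonant if and only if $\cO_C(\infty_+-p)$ has finite order.
\end{Theorem}
\textbf{Proof of theorem \ref{thmperiodic}}\;\;
Let $A=K$. We prove two lemmas on the curve, and then identify the level set.

\begin{Lemma}\label{lemgamma}
If $(n,t)\in\Gamma$ and $0\le t<N$, then $t=0$ and $N$ divides $n$.
\end{Lemma}
\textbf{Proof of lemma \ref{lemgamma}}\;\;
We may assume $0\le n<N$. Suppose $(n,t)\ne(0,0)$, and let $u=\alpha(z)+\beta(z)w$ have the divisor $-D_n^t$, where $\alpha,\beta$ are polynomials. Then $u-\bar u=\beta(w-\bar w)$ has a pole of order $n+t$ at $\infty_+$. Hence $0\le\deg\beta=n+t-N<N$, and in particular $n,t\ge1$. Both $u$ and $\beta w$ vanish at $\infty_-$, so $\alpha=0$. Then $u(p)=0$ forces $\beta(0)=0$ and $u(q)=0$, a contradiction.
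\qed

Let $\bar J$ be the compactified Jacobian of $C$. It is the projective scheme representing flat families of torsion-free sheaves of rank one with $\chi=0$, up to line bundles from the base \cite{AK}. We use the following theorem of Altman, Iarrobino and Kleiman \cite{AIK} (see also \cite{Rego}): for an integral projective curve on a smooth surface, the Hilbert schemes of points are irreducible, and $\bar J$ is an integral local complete intersection of dimension $g$. The line bundles form a smooth open subset of $\bar J$.

Let $\Theta\subset\bar J$ be the locus $H^0(G)\ne0$, with the scheme structure given by the zeroth Fitting ideal of the first direct image of a universal sheaf. Locally this direct image is the cokernel of a square matrix, and $\Theta$ is cut out by the determinant. This description commutes with base change. The following lemma is essentially known (see \cite{Sou}), and we include a short proof.

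\begin{Lemma}\label{lemtheta}
The scheme $\Theta$ is an integral Cartier divisor. If $\mathcal M$ is a line bundle of degree zero and $\mathcal M\otimes\Theta=\Theta$, then $\mathcal M\cong\cO_C$.
\end{Lemma}
\textbf{Proof of lemma \ref{lemtheta}}\;\;
By duality, $G\in\Theta$ if and only if $G$ embeds in $\omega_C$, necessarily with colength $g-1$. So $\Theta$ is the image of the Hilbert scheme of $g-1$ points, and is irreducible.

We have $h^1(\cO_C)=g$ and $h^1(\mathcal M)\le g$, and adding a general point lowers a positive $h^1$. Hence there are distinct smooth points $x_1,\dots,x_g$ such that $L=\cO_C(\sum x_i)$ and $L\otimes\mathcal M$ both have $h^1=0$ and $h^0=1$. The pull-back of $\Theta$ under $x\mapsto L(-x)$, with $x$ in the smooth locus, is cut out by the section of $L$. It is therefore the reduced divisor $\sum x_i$. So $\Theta$ is a Cartier divisor which is smooth at $L(-x_1)$. Being irreducible, generically reduced and Cohen--Macaulay, it is integral.

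If $\mathcal M\otimes\Theta=\Theta$, then $L(-x_i)\otimes\mathcal M\in\Theta$ for every $i$. The section of $L\otimes\mathcal M$ thus vanishes at all the $x_i$, and gives a nonzero section of $\mathcal M$.
\qed

Put
\[
\Theta_n^t=\{G\in\bar J\mid G(D_n^t)\in\Theta\},\qquad U=\bar J\setminus\bigcup_{n=1}^N(\Theta_n^0\cup\Theta_n^1).
\]

\begin{Proposition}\label{propiso}
There is an isomorphism of schemes $\Spec R_h\cong U$ under which $\tau_n^t$ cuts out $\Theta_n^t\cap U$. At every point $G\in U$ with $G(D_0^t)\in U$, the coordinates of $G(D_0^t)$ are the values of $I_n^t,V_n^t$.
\end{Proposition}
\textbf{Proof of proposition \ref{propiso}}\;\;
We compare points with values in an arbitrary $K$-algebra $S$, working locally on $\Spec S$.

\paragraph{From the coefficients to a sheaf:}
Let $(a_n,b_n)$ be an $N$-periodic sequence in $S$ whose monodromy matrix has trace $\Delta$ and determinant $PQ$. Let $E$ be the $S[z]$-module with generators $\psi_n$ $(n\in\Z)$ and relations \eqref{rec}. The $a_n$ are units, so $E$ is free on $\psi_n,\psi_{n-1}$ for each $n$. Define $w\psi_n=\psi_{n+N}$. By the Cayley--Hamilton theorem, $w$ satisfies the equation of $C$.

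Extend $E$ to a bundle $G_n\cong\cO(-1)^{\oplus2}$ on $\mathbb{P}^1_S$ by taking $\zeta\psi_n,\zeta\psi_{n-1}$ as a basis on the $\zeta$-line. In this basis $\eta$ acts by $\operatorname{diag}(1,0)+O(\zeta)$. Hence $G_n$ is a flat family of torsion-free sheaves of rank one on $C$, with no cohomology. Moreover, $\zeta\psi_n$ generates $G_n$ at $\infty_+$ and vanishes at $\infty_-$, while $\zeta\psi_{n-1}$ does the opposite.

Equation \eqref{rec} can be written in the two forms
\[
\zeta\psi_{n+1}=\psi_n+\zeta(b_n\psi_n-a_n\psi_{n-1}),\qquad
a_n\zeta\psi_{n-1}=\psi_n+\zeta(b_n\psi_n-\psi_{n+1}).
\]
The first shows that $G_{n+1}=zG_n$ near $\infty_+$, and the second that $G_n=zG_{n+1}$ near $\infty_-$. So $G_n=G(D_n^0)$ with $G=G_0$, and $G$ avoids every $\Theta_n^0$. We also see that
\begin{equation}\label{normal}
\psi_n\ \mbox{generates}\ H^0(G_n(\infty_+)),\qquad \frac{\psi_{n+1}}{z\psi_n}(\infty_+)=1 .
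\end{equation}

\paragraph{From a sheaf to the coefficients:}
Conversely, let $G$ avoid every $\Theta_n^0$, so that $G_n=G(D_n^0)$ has no cohomology and $\pi_*G_n\cong\cO(-1)^{\oplus2}$. Since $G_n(\infty_+)=G_{n+1}(\infty_-)$, the module $H^0(G_n(\infty_+))$ maps isomorphically to the fiber at $\infty_+$, and also to the fiber at $\infty_-$. Hence there are sections $\psi_n$ satisfying \eqref{normal}, and they are unique up to a common unit.

Evaluation at $\infty_\pm$ shows that $\psi_n,\psi_{n-1}$ form a basis of $H^0(G_n(\infty_++\infty_-))$. This module contains $\psi_{n+1}-z\psi_n$, so \eqref{rec} holds with unique coefficients $a_n,b_n\in S$. Since $\eta(\infty_+)=1$, we have $w\psi_n=\psi_{n+N}$. Thus the coefficients are periodic, and $M$ describes the action of $w$ on $\pi_*G$. Its characteristic polynomial is the equation of $C$, as we see over the open set where $\pi$ is unramified. The two constructions are inverse to each other.

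\paragraph{The tau functions:}
For $G$ as above, $G_n(t\infty_+)$ has $H^1=0$, and its $H^0$ has the basis $\psi_n,\dots,\psi_{n+t-1}$. By the exact sequence
\[
0\to G(D_n^t)\to G_n(t\infty_+)\to G|_{tp}\to0,
\]
the scheme $\Theta_n^t$ is cut out by the determinant of the first $t$ Taylor coefficients of these sections at $p$.

In particular, $G$ lies in $U$ if and only if every $\psi_n$ generates $G$ at $p$. In that case put $I_n=(\psi_n/\psi_{n-1})(p)$ and $V_n=a_n/I_n$. These are periodic, with $\prod I_n=w(p)=P$ and $\prod V_n=Q$, and \eqref{rec} at $p$ gives $b_n=I_{n+1}+V_n$. So we obtain a point of $\Spec R_h$.

Conversely, a point of $\Spec R_h$ gives coefficients $(a_n,b_n)$ and a sheaf $G$. The map $\psi_n\mapsto\phi_n$ identifies the completion of $G$ at $p$ with $S[[z]]$. Since $\phi_{n,0}=I_n\phi_{n-1,0}$ and $\phi_{0,0}=1$, the sheaf lies in $U$ and we recover the $I_n$. This proves $\Spec R_h\cong U$. By \eqref{casorati}, the determinant above is $\tau_n^t$ up to a unit.

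\paragraph{The time evolution:}
Let $G\in U$ and $G'=G(D_0^1)$. The sections $\psi_n'=\psi_{n+1}-I_{n+1}\psi_n$ vanish at $p$, and satisfy \eqref{normal} for $G'$. By the Darboux transformation, $G'$ corresponds to the coefficients $(a_n',b_n')$ of the next time. Induction on $t$ proves the last assertion on the dense open set where all $\tau_n^j$ with $j\le t+1$ are nonzero. The condition $G(D_0^t)\in U$ says that $\tau_n^t\tau_n^{t+1}\ne0$ for all $n$. Both sides of the assertion are regular on this open set, so they agree there.
\qed

We can now finish the proof of the theorem. The set $U$ is nonempty and open in $\bar J$, so $R_h$ is a domain of dimension $N-1$. By lemma \ref{lemtheta}, each $\Theta_n^t$ is an integral divisor, and $\Theta_n^t=\Theta_m^s$ if and only if $(n-m,t-s)\in\Gamma$. The scheme $\Theta_n^t\cap U$ is empty if $\Theta_n^t$ is one of the removed divisors. Otherwise it is integral and dense in $\Theta_n^t$. Together with lemma \ref{lemgamma}, this proves (A) and (B).

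Since $U$ contains line bundles, $T$ steps of the evolution give the identity if and only if $(0,T)\in\Gamma$. If this holds for some $T\ge1$, then $\tau_n^{2T}$ is a unit, and the co-prime property fails. If it holds for no $T$, then $(n,t)\in\Gamma$ implies $(0,Nt)\in\Gamma$ and hence $t=0$. Lemma \ref{lemgamma} gives $\Gamma=\Z\cdot(N,0)$, and the co-prime property follows from (A) and (B).
\qed

For the nonlinear variables we obtain an exact criterion. The variables at time $0$ are units and can be left out.

\begin{Theorem}\label{thmIV}
Let $N\ge2$, and let $h$ be a level that is not resonant. Let $X,Y\in\{I,V\}$ and $1\le t\le s$. Then $X_n^t$ and $Y_m^s$ have a common prime factor in $R_h$, in a numerator or a denominator, if and only if $s\le t+1$ and $m-n$ is congruent modulo $N$ to a number in the following table.
\[
\begin{array}{l|l|l}
\mbox{times}&\mbox{variables}&m-n\\ \hline
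s=t+1&Y=I&-1,0,1\\
s=t+1&Y=V&-2,-1,0\\
s=t=1&\mbox{any}&-1,0,1\\
s=t\ge2&X=Y&-1,0,1\\
s=t\ge2&X=I,\ Y=V&-2,-1,0,1\\
s=t\ge2&X=V,\ Y=I&-1,0,1,2
\end{array}
\]
\end{Theorem}
\textbf{Proof}\;\;
By \eqref{tauIV}, both $I_n^t$ and $V_n^t$ contain the tau functions at the sites $n-1,n$ of time $t+1$. At time $t$, the sites are $n-1,n$ for $I_n^t$, and $n,n+1$ for $V_n^t$. Those of time at least $2$ are distinct primes by theorem \ref{thmperiodic}, so nothing cancels, and those of time $1$ are units. The table lists the cases in which two such sets of primes meet.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Resonant levels for the periodic boundary}
It remains to find out how often a level is resonant.

\begin{Theorem}\label{thmresonant}
Let $K$ be algebraically closed, and fix $P,Q\in K$ with $PQ(P-Q)\ne0$. Let $\mathcal Z\subset K^{N-1}$ be the set of $(h_1,\dots,h_{N-1})$ for which the level is resonant.

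(A) The coordinates of every point of $\mathcal Z$ are algebraic over the subfield $k_0$ generated by $P$ and $Q$. For each $T$, only finitely many points have period $T$.

(B) If $P$ and $Q$ are algebraic numbers, the Weil height is bounded on $\mathcal Z$. In particular, only finitely many points of $\mathcal Z$, all periods taken together, have degree over $\mathbb{Q}$ below a given bound.

(C) The origin belongs to $\mathcal Z$. If $K=\mathbb{C}$, then $\mathcal Z$ is infinite.
\end{Theorem}
Part (B) is a statement of the same kind as Silverman's specialization theorem \cite{Sil}, which concerns families over a curve. Here the base has dimension $N-1$, and no subvariety has to be removed from it.

\medskip\noindent
\textbf{Proof of theorem \ref{thmresonant}}\;\;
Suppose $(0,T)\in\Gamma$ with $T\ge1$. Let $u=\alpha(z)+\beta(z)w$ have the divisor $Tp-T\infty_+$, and normalize it so that $u/z^T=1$ at $\infty_+$. Put $c=u(\infty_-)$ and $\gamma=u(q)$, both of which are nonzero. Then $u\bar u=cz^T$, and $F=u+\bar u$ is a monic polynomial in $z$ of degree $T$ with $F(0)=\gamma$. Computing $(u-\bar u)^2$ gives
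\begin{equation}\label{pell}
F^2-4cz^T=\beta^2(\Delta^2-4PQ),\qquad\beta\ne0 .
\end{equation}

The constant $c$ is controlled by $P$. The function $w$ has degree $N$ and is totally ramified at $\infty_\pm$. For the norm from $K(C)$ to $K(w)$ we have
\[
\Nm(z)=\pm(w+PQ/w-P-Q),\qquad \Nm(u)=\epsilon(w-P)^T,\quad\epsilon\in K^\times .
\]
At $w=\infty$ the normalization of $u$ gives $\epsilon=\pm1$, and then at $w=0$ we find
\begin{equation}\label{cvalue}
c^N=\pm P^T .
\end{equation}
Write $\Delta=\sum_{j=0}^Nd_jz^j$, so that $d_N=1$ and $d_j=h_{N-j}$ for $0<j<N$. The main step is the following estimate, which is proved in the appendix.

\begin{Lemma}\label{lemestimate}
For every non-archimedean absolute value on $K$ we have
\[
|\gamma|^{2/T}\max_{1\le j\le N}|d_j|^{1/j}\le\mu^{3N+3},\qquad \mu=\max(|P|,|Q|,|P|^{-1},|Q|^{-1}).
\]
For $K=\mathbb{C}$ with its usual absolute value, the left hand side is bounded by a constant that depends only on $N$, $P$ and $Q$.
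\end{Lemma}

\paragraph{Proof of (A):}
An element of $K$ is algebraic over $k_0$ if and only if it has absolute value at most $1$ for all absolute values that are trivial on $k_0$. For these we have $\mu=1$. Since $d_N=1$, lemma \ref{lemestimate} gives $|\gamma|\le1$. So $\gamma$ is algebraic over $k_0$, and hence $|\gamma|=1$. The lemma now gives $|d_j|\le1$, so every $d_j$ is algebraic over $k_0$.

The condition $(0,T)\in\Gamma$ says that $\cO_C(D_0^T)$ has a nonzero section. By semicontinuity it defines a closed subset of $K^{N-1}$. The generic point of a component of positive dimension would be a resonant level, over a larger field, with a coordinate transcendental over $K$. We have just shown that this is impossible.

\paragraph{Proof of (B):}
By (A) we may take $K=\overline{\mathbb{Q}}$. Choose a number field containing $P$, $Q$, $\gamma$ and the $h_j$. At each place $v$, lemma \ref{lemestimate} gives
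\[
\frac2T\log|\gamma|_v+\frac1N\log\max(1,|h_1|_v,\dots,|h_{N-1}|_v)\le B_v .
\]
Here $B_v=(3N+3)\log\mu_v$ at a finite place. At an infinite place, $B_v$ depends only on $N$ and on the corresponding conjugate of $(P,Q)$. We sum over $v$ with the usual weights. The term containing $\gamma$ disappears by the product formula, and the sum on the right is bounded in terms of $N,P,Q$. Thus the height is bounded, and Northcott's theorem gives the finiteness.

\paragraph{Proof of (C):}
At the origin the curve is $(w-P)(w-Q)=wz^N$. The divisor of $w-P$ is $Np-N\infty_+$, so $(0,N)\in\Gamma$.

For the second assertion we use the Betti coordinates of $p-\infty_+$, as in \cite{ACZ}. Over $\mathbb{C}$, the polynomial $(z^N+P+Q)^2-4PQ$ has simple roots, so $C$ is smooth for $h'=(h_1,\dots,h_{N-1})$ near the origin. There we choose, holomorphically in $h'$, a $g\times2g$ period matrix $\Pi(h')$ and an Abel--Jacobi image $\xi(h')\in\mathbb{C}^g$ of $p-\infty_+$. We have $\xi(0)=\Pi(0)\nu_0$ with $\nu_0\in\mathbb{Q}^{2g}$.

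By (A), the origin is an isolated zero of the map $h'\mapsto\xi(h')-\Pi(h')\nu_0$. This is a holomorphic map between spaces of the same dimension $g$, so its local degree is positive. Hence $\xi-\Pi\nu$ has a zero for every $\nu\in\mathbb{Q}^{2g}$ near $\nu_0$. These zeros lie in $\mathcal Z$. They are distinct for distinct $\nu$, because the columns of $\Pi$ are independent over $\mathbb{R}$.
\qed

\begin{Corollary}\label{corfamily}
Let $Z$ be an integral affine variety of levels over an arbitrary field $k$. If the map $(P,Q):Z\to\mathbb{A}^2$ has general fibers of positive dimension, and in particular if $\dim Z\ge3$, then the co-prime property holds over $A=k[Z]$. For every $N\ge2$ there is a $Z$ of dimension $2$ on which it fails.
\end{Corollary}
\textbf{Proof}\;\;
Some $h_j$ is transcendental over $k(P,Q)$, so theorems \ref{thmresonant}(A) and \ref{thmperiodic}(C) apply. For the last statement take $h_1=\cdots=h_{N-1}=0$.
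\qed

The next corollary contains the main theorem of \cite{KMT}.

\begin{Corollary}\label{corgeneric}
Let $N\ge2$, let $k$ be any field, and let the initial variables be independent over $k$. Then two of the rational functions $I_n^t,V_n^t$ have a common factor that is not a monomial exactly in the cases listed in theorem \ref{thmIV}.
\end{Corollary}
\textbf{Proof}\;\;
Take for $Z$ the space of all levels, which has dimension $N+1\ge3$. Then $R_h=k[I^{\pm1},V^{\pm1},(P-Q)^{-1}]$, and theorem \ref{thmIV} accounts for every irreducible Laurent polynomial except $P-Q$. On the hypersurface $P=Q$, any $N-1$ of the ratios $V_i/I_i$ are independent, so $\kappa_n^0$ does not vanish identically there. By \eqref{evolution}, the evolution is regular at the generic point of this hypersurface and restricts to a permutation of the variables. The same is then true of all its iterates, so $P-Q$ never occurs as a factor.
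\qed

Over a finite field every level is resonant. This has a consequence over all fields. Co-primeness describes the singularities of codimension one, whereas the following theorem covers those of every codimension.

\begin{Theorem}\label{thmconfine}
For each $N\ge2$ there is an integer $B(N)$ with the following property. Let $k$ be any field, and take any initial point in $(k^\times)^{2N}$ with $P\ne Q$. Then for some $t$ with $1\le t\le B(N)$, all the $I_n^t$ and $V_n^t$ are regular and nonzero at this point, and the $t$-th iterate is injective on a Zariski neighborhood of it.
\end{Theorem}
\textbf{Proof}\;\;
Put $f_t=\prod_{n=1}^N\tau_n^t\tau_n^{t+1}\in R$. A maximal ideal of $R$ has a finite residue field, so it defines a level over a finite field. There $\cO_C(\infty_+-p)$ has some finite order $T$. By theorem \ref{thmperiodic}(A), $f_T$ is a unit on that level, and so it does not lie in the maximal ideal.

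Hence the $f_t$ with $t\ge1$ generate the unit ideal of $R$, and finitely many of them, $f_1,\dots,f_{B(N)}$, already do so. At any initial point one of these is nonzero. On the open set $f_t\ne0$, the functions $I_n^t,V_n^t$ are regular and nonzero by \eqref{tauIV}. By proposition \ref{propiso}, the $t$-th iterate preserves the level and acts on each level set by the injective map $G\mapsto G(D_0^t)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and discussions}
We have shown that periodicity of the motion is the only obstruction to the co-prime property of the discrete Toda equation on a level set, and that irreducibility has no obstruction at all. For the periodic boundary and fixed rational values of $P$ and $Q$, the property holds on all but finitely many rational level sets.

The condition $P\ne Q$ excludes only the hypersurface on which the evolution, where it is defined, is a permutation of the variables. One also cannot replace the level sets by arbitrary invariant subvarieties. If $N'\ge2$ is a proper divisor of $N$, then $I_{n+N'}^t=I_n^t$ on the subvariety of $N'$-periodic data, although the motion there is not periodic in time.

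Two quantitative questions remain open. The bound $B(N)$ in theorem \ref{thmconfine} and the archimedean constant in lemma \ref{lemestimate} come from compactness arguments, and we have not made them explicit.
It would also be of interest to treat the hungry Toda equation and the other periodic reductions of the discrete KP equation. Lemma \ref{lemtheta} holds for any integral spectral curve of positive genus on a smooth surface, but our estimate for the resonant levels relies on the curve being a double cover of the line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: Proof of lemma \ref{lemestimate}}
Choose $\rho\in K$ with $|\rho|^{-1}=\max_{1\le j\le N}|d_j|^{1/j}$, and put
\begin{equation}\label{rescaled}
\Delta_\rho(y)=\Delta(\rho y)=P+Q+\sum_{j=1}^Ne_jy^j,\qquad\max_j|e_j|=1 .
\end{equation}
We have to bound $|\gamma|^{2/T}/|\rho|$, where $\gamma=F(0)$.

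\paragraph{The non-archimedean case:}
By the Newton polygon, $\Delta_\rho$ has a root $y_0$ with $|y_0|\le\mu$. Write $\Delta_\rho(y_0+x)=\sum_{j\ge1}e_j'x^j$. Translating by $y_0$ and back gives $\mu^{1-N}\le\max_j|e_j'|\le\mu^{N-1}$. Choose $s$ with $s^2=PQ$, so that $\mu^{-1}\le|s|\le\mu$, and choose $r\in K$ with $\max_j|e_j'r^j|=|s|$. Then $\mu^{-N}\le|r|\le\mu^N$.

We substitute $z=\rho(y_0+rx)$, and write $\|\cdot\|$ for the Gauss norm of a polynomial in $x$, i.e., the largest absolute value of its coefficients. The polynomial $\tilde\Delta=\Delta/s$ has norm $1$ and vanishes at $x=0$, so its reduction to the residue field is not constant. Hence the reduction of $W^2-\tilde\Delta W+1$ has no root among the rational functions of $x$, by the argument that showed $C$ to be integral. With $\tilde\beta=s\beta$ we have
\[
u\bar u=\alpha^2+\tilde\Delta\alpha\tilde\beta+\tilde\beta^2,\qquad F=2\alpha+\tilde\Delta\tilde\beta .
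\]
The reduction of this quadratic form has no nontrivial zero, so $\|u\bar u\|=\max(\|\alpha\|,\|\tilde\beta\|)^2$. Using \eqref{cvalue} we obtain
\[
\|F\|^2\le\|u\bar u\|=|c|\,\|z\|^T\le\big(\mu^{N+1}|\rho|\big)^T .
\]
The point $z=0$ is $x=-y_0/r$, which has absolute value at most $\mu^{N+1}$. Since $\deg F=T$, we get $|\gamma|\le\mu^{(N+1)T}\|F\|$. Therefore $|\gamma|^{2/T}\le\mu^{3N+3}|\rho|$.

\paragraph{The archimedean case:}
The polynomials of the form \eqref{rescaled} make up a compact set, and none of them is constant. If $f$ is one of them, then $f^2-4PQ$ is not a square, so it has a zero $y_0$ of odd order. Choose $r>0$ such that there is no other zero in $|y-y_0|\le2r$. For all $\Delta_\rho$ near $f$, the polynomial $\Delta_\rho^2-4PQ$ has an odd number of zeros in each disc $|y-y_0|<\sigma$ with $r\le\sigma\le2r$. By compactness, finitely many pairs $(y_0,r)$ suffice for all $\Delta_\rho$, and they depend only on $N,P,Q$. Fix the pair that applies to the given level.

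Suppose that $|F(\rho y)|^2>4|c|\,|\rho y|^T$ on the whole circle $|y-y_0|=\sigma$. By Rouch\'e's theorem, the left hand side of \eqref{pell} then has an even number of zeros inside this circle. The right hand side has an odd number, a contradiction. So each of these circles contains a point at which
\[
|F(\rho y)|^2\le4|c|\,\big(|\rho|(|y_0|+2r)\big)^T .
\]
Write $F(\rho y)=\rho^T\prod_{i=1}^T(y-\theta_i)$ and $\sigma_i=|\theta_i-y_0|$. On the circle we have $|y-\theta_i|\ge|\sigma-\sigma_i|$. Hence, for all $\sigma\in[r,2r]$,
\begin{equation}\label{circle}
T\log|\rho|+\sum_{i=1}^T\log|\sigma-\sigma_i|\le\log2+\frac12\log|c|+\frac T2\log\big(|\rho|(|y_0|+2r)\big).
\end{equation}
The function
\[
\sigma'\mapsto\log(1+|y_0|+\sigma')-\frac1r\int_r^{2r}\log|\sigma-\sigma'|\,d\sigma
\]
is continuous on $[0,\infty)$ and tends to $0$ at infinity. It is therefore bounded above by a constant $c_1$ that depends only on $(y_0,r)$. Since $|\theta_i|\le|y_0|+\sigma_i$, averaging \eqref{circle} over $\sigma$ gives
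\[
\log|\gamma|=T\log|\rho|+\sum_{i=1}^T\log|\theta_i|\le c_1T+\log2+\frac12\log|c|+\frac T2\log\big(|\rho|(|y_0|+2r)\big).
\]
By \eqref{cvalue}, it follows that $|\gamma|^{2/T}/|\rho|\le4e^{2c_1}|P|^{1/N}(|y_0|+2r)$.
\qed

\end{document}
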